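# Bipartite locality of first order moments in large spin ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two parties each hold an ensemble of 1/2-spins and measure it collectively. Oudot, Bancal, Sekatski and Sangouard conjectured that the first order moments of such measurements violate no Bell inequality once each party has two or more spins. We prove this when one of the parties has at least $10^5$ spins. The result holds for every state and any number of settings, marginal terms included. We also show that, for any size $N$ of the larger ensemble, the quantum value exceeds the local bound by a factor of at most $1+(24/25)^{(N-1)/2}$. The exact conjecture remains open below $10^5$ spins.

## I. Introduction

A Bell test decides whether the outcomes of distant parties could have been agreed upon in advance [1]. Bell correlations have been witnessed in ensembles of hundreds [2] and of half a million atoms [3], but with trusted measurements. To remove this assumption, one could split an ensemble in two and test a Bell inequality between the two parts.

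Here we consider the simplest data that such an experiment provides. Alice and Bob hold $n_A$ and $n_B$ spins, and measure

$$
\hat J^A_{\alpha}=\frac12\sum_{k=1}^{n_A}\vec\alpha\cdot\vec\sigma_A^{(k)},\qquad 
\hat J^B_{\beta}=\frac12\sum_{k=1}^{n_B}\vec\beta\cdot\vec\sigma_B^{(k)}
\tag{1}
$$

along directions of their choice. They record the first order moments $\langle \hat J^A_\alpha\rangle$, $\langle \hat J^B_\beta\rangle$ and $\langle \hat J^A_\alpha\hat J^B_\beta\rangle$. On the basis of numerical searches with up to six settings, Oudot *et al.* [4] conjectured that these moments never violate a Bell inequality when $n_A=n_B\ge2$. Writing $N=\max(n_A,n_B)$, we establish two results.

**Result 1.** If $N\ge10^5$, the first order moments of any state admit a local model, for any number of settings.

**Result 2.** For any $N$, the quantum value of a Bell expression in first order moments is at most $1+(24/25)^{(N-1)/2}$ times its local bound.

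Local models were known when the number of settings does not exceed the number of spins [5, 6]. Ref. [6] also treats arbitrarily many settings, but for rotationally invariant states. Some condition on the ensemble sizes is necessary, since a violation occurs for $n_A=1$ and $n_B=2$ [6, 7]. For general states, the moments are within $O(1/N)$ of those of a separable state [8]. This bounds a violation without excluding it: a pair of spins taken from a W state is entangled for every $N$. To our knowledge, no finite $N$ was known to rule out all Bell inequalities for all states.

Our local models start from the Kochen–Specker description of a qubit [9], which has long been used to simulate entanglement [10]. The closest construction is that of Renner and Quintino [11], who bound the Kochen–Specker distributions of all steered states by a common one. The weight of this common distribution contains a logarithm of the smaller eigenvalue of the qubit's state. Removing this logarithm is what makes a state-independent threshold possible. Conditioning on measured copies, used for Result 2, is familiar from de Finetti theorems [12].

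Section II reduces the problem to two qubits, and section III gives a criterion for locality. We derive Result 2 in section IV and Result 1 in section V, and conclude in section VI.

## II. Bell inequalities with first order moments

Let $A_i$ and $B_j$ be the outcomes of (1), rescaled to $[-1,1]$. We consider inequalities

$$
\mathcal B=\sum_{i,j}w_{ij}\langle A_iB_j\rangle+\sum_i v_i\langle A_i\rangle+\sum_j v'_j\langle B_j\rangle\le\ell ,
\tag{2}
$$

with arbitrary real coefficients and any finite number of settings. The local bound $\ell$ is reached with outcomes $\pm1$ [4]. The moments admit a local model exactly when all such inequalities hold.

Let $\rho$ be the state of one spin of Alice and one spin of Bob, both picked uniformly at random. The moments in (2) are those of the observables $\vec\alpha_i\cdot\vec\sigma$ and $\vec\beta_j\cdot\vec\sigma$ in this state [6]. Hence

$$
\ell-\mathcal B=\mathrm{Tr}(Z\rho),
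\tag{3}
$$

where $Z$ is $\ell$ minus the two-qubit Bell operator. We take $n_B=N$ without loss of generality.

It is convenient to leave states unnormalized. We call correlations local if they are a nonnegative combination of deterministic strategies. Sums of local correlations are then local.

## III. A local model for weakly informative measurements

### A. The criterion

Suppose that Alice holds a qubit with reduced operator $G\ge0$. Each two-outcome measurement of Bob splits it as $G=\tau_++\tau_-$, with $\tau_\pm\ge0$. We show the following.

**Criterion.** If each of Bob's measurements satisfies

$$
\sqrt{\det\tau_+}+\sqrt{\det\tau_-}\ \ge\ \sqrt{\tfrac{24}{25}\det G},
\tag{4}
$$

then the correlations are local for all projective measurements of Alice.

If $G$ is singular, Alice is in a pure state and the claim is trivial. Otherwise, write the eigenvalues of $E=G^{-1/2}\tau_+G^{-1/2}$ as $\sin^2\theta_1$ and $\sin^2\theta_2$, with $\theta_i\in[0,\pi/2]$. The left-hand side of (4) equals $\cos(\theta_1-\theta_2)\sqrt{\det G}$, so (4) reads

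$$
\sin^2(\theta_1-\theta_2)\le 1/25 .
\tag{5}
$$

### B. The Kochen–Specker model

Let $\vec s(\tau)=\mathrm{Tr}(\tau\vec\sigma)$, and define the measure

$$
K_\tau(d\vec m)=\frac1\pi\,\big(\vec m\cdot\vec s(\tau)\big)_+\,d\vec m
\tag{6}
$$

on the unit sphere, where $(z)_+=\max(z,0)$ and $\int d\vec m=4\pi$. For a vector $\varphi$, we use $\vec s(\varphi)$ and $K_\varphi$ to refer to $|\varphi\rangle\langle\varphi|$.

We label Alice's outcomes by unit vectors $x\in\mathbb C^2$. The *hemisphere rule* is to output $x$ when $\vec m\cdot\vec s(x)>0$. The measure $K_\tau$ has total weight $|\vec s(\tau)|$, and under this rule it gives $x$ the weight $\frac12\big(|\vec s(\tau)|+\vec s(x)\cdot\vec s(\tau)\big)$ [9, 11]. For $K_\varphi$, this weight is $|\langle x|\varphi\rangle|^2$.

Put $\vec r=\vec s(G)$ and $\vec s_\pm=\vec s(\tau_\pm)$, and suppose that $\sin^2(\theta_1-\theta_2)\le\eta$ for all of Bob's measurements. We first show that

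$$
|\vec m\cdot\vec s_+|+|\vec m\cdot\vec s_-|\le f(\vec m):=\sqrt{(\vec m\cdot\vec r)^2+4\eta\det G}.
\tag{7}
$$

The left-hand side is the larger of $|\vec m\cdot\vec r|$ and $|\mathrm{Tr}\,Y(1-2E)|$, where $Y=G^{1/2}(\vec m\cdot\vec\sigma)G^{1/2}$. The eigenvalues $y_1$ and $-y_2$ of $Y$ obey $y_1-y_2=\vec m\cdot\vec r$ and $y_1y_2=\det G$. The trace lies between the two values of $y_1\cos2\theta_i-y_2\cos2\theta_j$ with $i\ne j$. Both have modulus at most $|y_1-y_2e^{2i(\theta_1-\theta_2)}|\le f(\vec m)$, which proves (7).

With $r=|\vec r|$ and $c=2\sqrt{\eta\det G}$, we have

$$
I_\eta:=\frac1{2\pi}\int f\,d\vec m=\sqrt{r^2+c^2}+\frac{c^2}{r}\,\mathrm{arsinh}\frac rc .
\tag{8}
$$

The correlations are local whenever $I_\eta\le\mathrm{Tr}\,G$. To see this, add a constant to $f$ so that equality holds. Distribute $\vec m$ according to

$$
\mu=\frac{f(\vec m)+\vec m\cdot\vec r}{2\pi}\,d\vec m,
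\tag{9}
$$

and let Alice use the hemisphere rule. By (7), the remainder $\mu-K_{\tau_+}-K_{\tau_-}$ is nonnegative. It is even in $\vec m$, and its weight is $\sum_\pm(\mathrm{Tr}\,\tau_\pm-|\vec s_\pm|)$. Bob assigns to the outcome $\pm$ the part $K_{\tau_\pm}$, together with a proportional share of the remainder of weight $\mathrm{Tr}\,\tau_\pm-|\vec s_\pm|$. Alice's outcome is unbiased on this share. The pair $(x,\pm)$ therefore has weight $\langle x|\tau_\pm|x\rangle$, as required.

Adding white noise, that is, uniformly random outcomes, increases $\mathrm{Tr}\,G$ and leaves the vectors $\vec s_\pm$ unchanged. The value $\eta=1$ is always allowed, and (8) gives $I_1\le\mathrm{Tr}\,G+2\sqrt{\det G}$. Hence

$$
\text{any correlations become local after adding white noise of weight }2\sqrt{\det G}.
\tag{10}
$$

Now take $\eta=1/25$ and $\mathrm{Tr}\,G=1$, and set $w=2\sqrt{\det G}$, so that $r^2=1-w^2$. Eq. (8) gives

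$$
I_\eta\le1-\frac{12}{25}w^2+\frac{w^2}{25r}\,\mathrm{arsinh}\frac{5r}{w}.
$$

It thus suffices that $\mathrm{arsinh}(5r/w)\le12r$.

- For $w\ge5/12$, this follows from $\mathrm{arsinh}\,z\le z$.
- For $10^{-4}\le w\le5/12$, we use $\mathrm{arsinh}(5r/w)\le\ln(11/w)$ and $r\ge1-w^2$. The convex function $\ln(11/w)+12w^2$ is below 12 at both ends of the interval.

This proves the criterion for $w\ge10^{-4}$. As $w\to0$ the logarithm diverges, and a different model is needed. It is given in the appendix.

### C. Two families of local states

The criterion yields two families of two-qubit states that are local for all projective measurements.

**Family (a)** consists of all $\rho\ge0$ such that, for some unit vector $u$ of Bob,

$$
\langle u^\perp|\rho|u^\perp\rangle\le\kappa\,\mathrm{Tr}_B\,\rho,\qquad\kappa=1/100,
\tag{11}
$$

as operators on Alice's qubit.

Let $v_1,v_2$ be the eigenvectors of $E$. Then $\sin^2\theta_i$ is the probability of the outcome $+$ in Bob's normalized state $\langle v_i|G^{-1/2}\rho\,G^{-1/2}|v_i\rangle$. By (11), this state has population at least $1-\kappa$ in $u$. Let $\sin^2\theta_u$ be the probability of $+$ in the state $u$. A measurement cannot decrease fidelity, so $|\theta_i-\theta_u|\le\arcsin\sqrt\kappa$. Hence $\sin^2(\theta_1-\theta_2)\le4\kappa(1-\kappa)<1/25$.

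**Family (b)** consists of the states

$$
\rho=|\psi_0\rangle\langle\psi_0|+|\psi_1\rangle\langle\psi_1|+t\big(|\psi_0\rangle\langle\psi_1|+|\psi_1\rangle\langle\psi_0|\big),\qquad \psi_i=a_i\otimes u_i .
\tag{12}
$$

Here $a_0,a_1$ are arbitrary vectors, $u_0,u_1$ are unit vectors, $\omega=|\langle u_0|u_1\rangle|^2$, and $t=\omega/104$.

In each of Bob's bases, pick a vector $y$ for which the probabilities $p_i=|\langle y|u_i\rangle|^2$ satisfy $p_0+p_1\le1$. Since $|p_0-p_1|\le\sqrt{1-\omega}$, we have $p_i\le1-\omega/4$. Let $L$ be the matrix with columns $a_0,a_1$, and let $v=(\langle y|u_0\rangle,\langle y|u_1\rangle)^T$. Alice's reduced operator and her operator conditioned on $y$ are

$$
G=L\big[(1-\tfrac\omega4)\mathbb 1+G'\big]L^\dagger,\qquad
\tau=L\big[(1-t)\,\mathrm{diag}(p_0,p_1)+t\,vv^\dagger\big]L^\dagger ,
$$

where $G'$ has diagonal entries $\omega/4$ and off-diagonal entries of modulus at most $t$.

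The first terms in the two brackets describe classical correlations: Alice receives $a_i$, and Bob outputs $y$ with probability $(1-t)p_i/(1-\omega/4)$. For the second terms, $G'\ge25t\,\mathbb 1$ gives $t\,vv^\dagger\le G'/25$. Thus $\det(G'-t\,vv^\dagger)\ge\frac{24}{25}\det G'$, and they satisfy (4), also after conjugation by $L$. The state (12) is therefore local.

## IV. Bounding the violation for any number of spins

We now prove Result 2. Take a random spin of Alice together with Bob's $N$ spins in random order. This state is symmetric under permutations of Bob's spins, and its marginal on Alice and the first of them is $\rho$.

We split it into branches as follows. If a branch satisfies (4) for all of Bob's settings, we stop it. If some setting violates (4), we measure that setting on the last unmeasured spin, which gives two new branches. These are again symmetric in the unmeasured spins, and their marginals on Alice and the first spin add up to that of their parent. By symmetry, Alice's operators in them are $\tau_+$ and $\tau_-$.

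In each round, the sum of $\sqrt{\det G}$ over the unstopped branches is therefore multiplied by at most $\sqrt{24/25}$. It starts at no more than $1/2$, and $N-1$ rounds are available.

The stopped branches are local by the criterion. By (10), the others become local after adding white noise of total weight at most $X=(24/25)^{(N-1)/2}$. White noise does not contribute to $\mathcal B$, so

$$
\mathcal B\le(1+X)\,\ell .
\tag{13}
$$

For instance, $X<4\times10^{-5}$ for $N=500$, and $X<2\times10^{-9}$ for $N=1000$. The proof never uses the dimension of Bob's particles. Eq. (13) thus holds for any $N$ particles on his side, when each is subjected to the same two-outcome measurement and the results are averaged.

## V. Exact locality for large ensembles

### A. Reduction to an operator inequality

Let $N\ge10^5$. For an operator $O$ acting on one spin of Bob, and possibly on Alice's qubit, let $\bar O=\frac1N\sum_kO^{(k)}$ be its average over Bob's spins. By (3), Result 1 follows from

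$$
\bar Z\ge0 .
\tag{14}
$$

We use only that $Z$ is nonnegative on families (a) and (b) and on their partial transposes on Bob's side. The latter are local too, because transposition maps projective measurements to projective measurements.

This property is preserved by adding a positive multiple of the identity to $Z$, and by conjugating $Z$ with an invertible operator of Alice. For a unit vector $u$ of Bob, write $Z(u)=\langle u|Z|u\rangle$. Family (b) contains all pure product states, so $Z(u)\ge0$. We may therefore assume

$$
Z(u)>0,\qquad Z(u)+Z(u^\perp)=2\cdot\mathbb 1\qquad\text{for all }u .
\tag{15}
$$

It is enough to prove (14) on Bob's symmetric subspace (see also [13]). Indeed, (15) gives $\bar Z=\mathbb 1+\frac2N\sum_iZ_i\otimes \hat J^B_i$ for some operators $Z_i$ of Alice. A total spin $j>0$ occurs in the product of the spins $N/2$ and $N/2-j$. By the Wigner–Eckart theorem, the spin operator of the first factor acts there as $\frac{N/2+1}{j+1}\ge1$ times the spin-$j$ operator. Positivity for spin $N/2$ thus gives positivity for spin $j$ with a larger coefficient in front of the sum. Mixing with the identity restores the right coefficient. The case $j=0$ is trivial.

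Let $\delta>0$ be the smallest eigenvalue of all the $Z(u)$. We choose the local bases so that it is attained at $|0\rangle\otimes u_0$, with $u_0=|0\rangle$. Then

$$
Z(u_0)=\mathrm{diag}(\delta,h),\qquad h\ge\delta .
$$

Let $\Pi_0=|u_0^\perp\rangle\langle u_0^\perp|$. Condition (11) is strictly feasible, so semidefinite duality applied to family (a) gives

$$
Z=P+M\otimes(\kappa-\Pi_0),\qquad P\ge0,\quad M\ge0 .
\tag{16}
$$

In particular, $\kappa M\le Z(u_0)$.

On the symmetric subspace we use bosonic modes $\hat b_0,\hat b_1$, with $\hat n=\hat b_1^\dagger\hat b_1$. For $O=|v\rangle\langle v'|$ we have $N\bar O=\hat b(v)^\dagger\hat b(v')$, where $\hat b(v)$ annihilates a particle in the state $v$.

We treat three regimes, according to the values of $\delta$ and $h$.

### B. The regime $\delta\ge2/(N+2)$

The representation of spin operators by coherent states [14] gives

$$
\bar Z=(N+1)\int du\ \frac{(N+2)Z(u)-2}{N}\otimes|u\rangle\langle u|^{\otimes N},
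$$

where $du$ is the uniform probability measure. The integrand is positive, so (14) holds.

### C. The regime $h\le10^{-3}$

Let $P_{ij}$ be the blocks of $P$ in Bob's basis. They are operators on Alice's qubit. Eqs. (15) and (16) give $P_{00}\le10^{-3}$, $P_{11}\ge1.999$ and $\|M\|\le1/10$.

Set $D=P_{11}^{-1}P_{10}$. Positivity of $P$ implies $D^\dagger P_{11}D\le P_{00}$, so $\|D\|^2\le d^2:=1/1999$. For any vector $\Psi$, define $\Phi=(\hat b_1+D\hat b_0)\Psi$ and $\chi=M^{1/2}\Psi$. Completing the square in $P$ gives

$$
N\langle\Psi|\bar Z|\Psi\rangle\ge\|\Phi\|^2+\kappa N\|\chi\|^2-\langle\chi|\hat n|\chi\rangle .
\tag{17}
$$

We must bound the last term. The adjugate $D'=\mathrm{Tr}(D)\mathbb 1-D$ has the same norm as $D$, and

$$
(\hat b_1+D'\hat b_0)(\hat b_1+D\hat b_0)=\hat b_1^2+\mathrm{Tr}(D)\,\hat b_1\hat b_0+\det(D)\,\hat b_0^2 .
$$

The right-hand side acts trivially on Alice, and so commutes with $M^{1/2}$. Therefore

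$$
\hat b_1^2\chi=M^{1/2}(\hat b_1+D'\hat b_0)\Phi-\mathrm{Tr}(D)\,\hat b_1\hat b_0\chi-\det(D)\,\hat b_0^2\chi .
$$

Apply $W=(\hat n+n_*)^{-1/2}$ to both sides, where $n_*=Nd^2>2$. On states with at most $N$ particles we have $\|W\hat b_1\|\le1$, $\|W\|\le n_*^{-1/2}$ and $\|\hat b_0\|\le\sqrt N$. This gives

$$
\|W\hat b_1^2\chi\|\le2\|M\|^{1/2}\|\Phi\|+3\sqrt{n_*}\,\|\chi\| .
$$

The square of the left-hand side is the expectation of $\hat n(\hat n-1)/(\hat n+n_*-2)$ in $\chi$, and this operator is at least $\hat n-n_*$. Hence

$$
\langle\chi|\hat n|\chi\rangle\le8\|M\|\,\|\Phi\|^2+19\,n_*\|\chi\|^2 .
$$

Since $8\|M\|<1$ and $19d^2<\kappa$, the right-hand side of (17) is nonnegative.

### D. The regime $\delta<2/(N+2)$ and $h>10^{-3}$

We now use the blocks $Z_{ij}$ of $Z$ in Alice's basis, which are operators on Bob's qubit. For such an operator $O$ we write $O(u)=\langle u|O|u\rangle$. Eq. (15) and the choice of bases give $Z_{11}(u_0)=h$ and

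$$
Z_{00}=\delta+k\Pi_0,\qquad Z_{01}=\gamma_-|0\rangle\langle1|+\gamma_+|1\rangle\langle0| ,
$$

with $\delta<2\times10^{-5}$ and $k=2-2\delta>1.99$.

By (16), $\gamma_-=\langle00|P|11\rangle$. The corresponding diagonal entries of $P$ are at most $\delta$ and $2+h/\kappa$. Partial transposition exchanges $\gamma_-$ and $\gamma_+$. With $\gamma=\max|\gamma_\pm|$, we thus obtain

$$
\gamma^2\le\delta\,(2+100h)\le2100\,\delta h .
\tag{18}
$$

For $u$ not proportional to $u_0$, define

$$
F(u)=Z_{11}(u)-\frac{|Z_{01}(u)|^2}{k\,\Pi_0(u)},\qquad\delta_1=\inf_uF(u).
$$

The subtracted term is at most $\Gamma:=4\gamma^2/k\le0.085\,h$. Let $Z'=Z-\delta\,|0\rangle\langle0|\otimes\mathbb 1$. Then $F(u)$ is the minimum over $\xi\in\mathbb C$ of the expectation of $Z'$ in $(\xi|0\rangle+|1\rangle)\otimes u$. This expectation is at least $\delta(1+|\xi|^2)-\delta|\xi|^2$, so $\delta_1\ge\delta$.

**First case: $\delta_1\ge h/10$.** Here $\bar Z_{11}\ge h/10$. The operators $\hat b_1^\dagger\hat b_0$ and $\hat b_0^\dagger\hat b_1$ map a vector $\chi$ to vectors of squared norm at most $N\langle\chi|\hat n+1|\chi\rangle$. By (18),

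$$
\bar Z_{01}\bar Z_{10}\le\frac{4\gamma^2(\hat n+1)}{N}\le\frac h{10}\cdot\frac{84000\,\delta\,(\hat n+1)}{N}\le\frac h{10}\Big(\delta+\frac{k\hat n}N\Big)=\frac h{10}\,\bar Z_{00}.
$$

The last inequality uses $84000\le N$ and $84000\,\delta\le k$. Taking the Schur complement proves (14).

**Second case: $\delta_1<h/10$.** Near $u_0$ we have $F>h/2$, so the infimum is attained at some $u_1$ not proportional to $u_0$. Set

$$
\lambda=\Pi_0(u_1),\qquad\omega=1-\lambda,\qquad\xi=-\frac{Z_{01}(u_1)}{k\lambda},\qquad a=\xi|0\rangle+|1\rangle ,
$$

and let $\Pi_1=|u_1^\perp\rangle\langle u_1^\perp|$. In the non-orthogonal basis $(|0\rangle,a)$, the blocks of $Z'$ are

$$
\langle0|Z'|0\rangle=k\Pi_0,\qquad\langle a|Z'|a\rangle=\delta_1+k_1\Pi_1,\qquad C:=\langle0|Z'|a\rangle=Z_{01}+\xi k\Pi_0 ,
$$

for some $k_1\ge0$. The second block has this form because its expectation is smallest at $u_1$.

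Evaluating the second block at $u_0$ gives $k_1\lambda=h-\delta_1>0.9h$. Taking its trace gives $k_1\le2+k|\xi|^2$. Moreover, $k|\xi|^2\lambda\le\Gamma$. Together these imply $0.9h\le2\lambda+\Gamma$, and hence

$$
\lambda\ge0.4\,h>4\times10^{-4},\qquad|\xi|\le1/3,\qquad k_1\le1.12\,k .
\tag{19}
$$

The block $C$ satisfies the two independent linear conditions $C(u_0)=C(u_1)=0$. Therefore

$$
C=c_+|u_0^\perp\rangle\langle u_1^\perp|+c_-|u_1^\perp\rangle\langle u_0^\perp| .
$$

Comparing off-diagonal entries gives $|c_\pm|=|\gamma_\pm|/\sqrt\lambda$. With $c=\max|c_\pm|$, Eq. (18) and $k_1\lambda>0.9h$ give

$$
c^2\le2340\,\delta k_1 .
\tag{20}
$$

A second bound comes from family (b). We test $Z$ on the states (12) with $a_0\propto|0\rangle$ and $a_1\propto a$, allowing arbitrary complex prefactors. Nonnegativity requires

$$
t\,\big|\langle u_0|C|u_1\rangle+\delta\xi\langle u_0|u_1\rangle\big|\le\sqrt{\delta\,(\delta_1+\delta|\xi|^2)} .
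$$

Since $|\langle u_0|C|u_1\rangle|=|c_-|\lambda$, $t=\omega/104$ and $\delta\le\delta_1$, we find

$$
\omega\lambda\,|c_-|\le110\sqrt{\delta\delta_1}.
\tag{21}
$$

We can now bound $\bar Z$. Write $\Psi=|0\rangle\otimes\chi_0+a\otimes\chi_1$, and define

$$
\hat e_i=\hat b(u_i^\perp),\qquad x_i=\|\hat e_i\chi_i\|,\qquad y_i=\|\chi_i\| .
$$

The term $Z-Z'$ contributes $\delta\|\chi_0+\xi\chi_1\|^2\ge\frac23\delta y_0^2-\frac13\delta y_1^2$. Hence

$$
\langle\Psi|\bar Z|\Psi\rangle\ge\mathcal E_0+\mathcal E_1-2\,|\langle\chi_0|\bar C|\chi_1\rangle| ,
\tag{22}
$$

where

$$
\mathcal E_0=\tfrac23\delta y_0^2+\frac{kx_0^2}N,\qquad \mathcal E_1=\tfrac23\delta_1y_1^2+\frac{k_1x_1^2}N,\qquad N\bar C=c_+\hat e_0^\dagger\hat e_1+c_-\hat e_1^\dagger\hat e_0 .
$$

The operator $\hat e_0^\dagger\hat e_1$ contributes at most $x_0x_1$. For $\hat e_1^\dagger\hat e_0$, split $\chi_i=\chi_i'+\chi_i''$, where $\chi_i'$ is the component along $u_i^{\otimes N}$. Then

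$$
\|\hat e_i^\dagger\chi_i'\|=\|\chi_i'\|\le y_i,\qquad\|\chi_i''\|\le x_i,\qquad\|\hat e_i^\dagger\chi_i''\|\le\sqrt2\,x_i .
$$

A direct computation gives $|\langle\chi_0'|\hat e_1^\dagger\hat e_0|\chi_1'\rangle|\le N\lambda\,\omega^{(N-1)/2}y_0y_1$. For the three other combinations we commute the two operators, which yields

$$
|\langle v|\hat e_1^\dagger\hat e_0|v'\rangle|\le\|\hat e_0^\dagger v\|\,\|\hat e_1^\dagger v'\|+\|v\|\,\|v'\| .
$$

Altogether,

$$
|\langle\chi_0|\bar C|\chi_1\rangle|\le\frac cN\Big[4x_0x_1+(1+\sqrt2)(y_0x_1+x_0y_1)\Big]+|c_-|\lambda\,\omega^{(N-1)/2}y_0y_1 .
$$

By the Cauchy–Schwarz inequality, the square of this expression is at most $R\,\mathcal E_0\mathcal E_1$, with

$$
R=\frac{16c^2}{kk_1}+\frac{3(1+\sqrt2)^2c^2}{2N}\Big(\frac1{\delta k_1}+\frac1{\delta_1k}\Big)+\frac{9\,|c_-|^2\lambda^2\omega^{N-1}}{4\,\delta\delta_1}.
$$

By (19) and (20), the first two terms are below $0.38$ and $0.44$. By (19) and (21), the third is at most $\frac94\,110^2\,(1-4\times10^{-4})^{N-3}<10^{-12}$. Thus $R<1$, and the right-hand side of (22) is nonnegative.

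This establishes (14) in all regimes and proves Result 1.

## VI. Conclusion

We have shown that first order moments of collective spin measurements admit an exact local model as soon as one party holds $10^5$ spins. The state, the number of settings and the size of the other ensemble are arbitrary. In particular, no way of splitting $2\times10^5$ or more spins between two parties leads to a violation. This includes ensembles of the size used in Ref. [3]. A bipartite Bell test based on the measurements (1) must then use more than first order moments, as the parity test of Ref. [4] does.

We have not optimized the threshold, and we have not settled the conjecture of Ref. [4] for $2\le N<10^5$. In that range, Result 2 shows that any violation decreases exponentially with $N$, uniformly in the number of settings.

## Appendix: Local model when Alice's qubit is nearly pure

We prove the criterion for $w<10^{-4}$. After rescaling and a choice of basis, $G=\mathrm{diag}(1,\varepsilon^2)$. We set $g=\varepsilon/5$ and $q=g^{1/3}$, so that $q<0.022$.

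**Bob's clicks.** For each measurement of Bob, call *click* an outcome whose operator $E=G^{-1/2}\tau G^{-1/2}$ has $E_{11}\le1/2$. By (5), the eigenvalues of $E$ differ by at most $1/5$, so $E_{00}\le0.7$. With $z=E_{00}$ we have $|E_{01}|^2=(z-\sin^2\theta_1)(\sin^2\theta_2-z)$, and

$$
\sin^2(\theta_1-\theta_2)\,z(1-z)-|E_{01}|^2=\big(z\cos(\theta_1-\theta_2)-\sin\theta_1\sin\theta_2\big)^2\ge0 .
$$

Let $\varphi=(\sqrt z,\ \varepsilon E_{10}/\sqrt z)$, with $\varphi=0$ if $z=0$. Then the click operator is

$$
\tau=|\varphi\rangle\langle\varphi|+\beta\,|1\rangle\langle1|,\qquad0\le\beta\le\varepsilon^2/2,
$$

where

$$
|\varphi_0|^2\le0.7,\qquad|\varphi_1|^2\le g^2\,(1-|\varphi_0|^2).
\tag{A1}
$$

**What must be constructed.** We seek a measure $\mu$ on hidden variables, and a response rule for Alice, with two properties.

(i) For each click there is a measure $\nu\le\mu$ that gives every outcome $x$ the weight $\langle x|\tau|x\rangle$.

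(ii) The weight of $x$ under $\mu$, which we call its *cost*, is at most $\langle x|G|x\rangle$.

These suffice. Bob clicks with probability $d\nu/d\mu$. We then add one point on which Bob never clicks, and on which Alice's outcomes carry the weights left over in (ii).

The term $\beta|1\rangle\langle1|$ is covered by a point of weight $\varepsilon^2/2$, on which Alice outputs $x$ with probability $|x_1|^2$. It remains to cover all $\varphi$ obeying (A1), at a cost of at most

$$
|x_0|^2+12.5\,g^2|x_1|^2 .
\tag{A2}
$$

**Alice's responses.** Call a measurement *polar* if one of its outcomes has $|x_0|\le q^2$, and call that outcome *rare*. The hemisphere rule is too costly for rare outcomes, so we use a second hidden vector for them. For $j=1,2$ define

$$
t_1^2=3g^2,\qquad t_2^2=g,\qquad c_j=1+q^4/t_j^2,\qquad\tilde x=(x_0/t_j,\ x_1),\qquad\tilde\varphi=(t_j\varphi_0,\ \varphi_1).
$$

Then $\langle\tilde x|\tilde\varphi\rangle=\langle x|\varphi\rangle$, and $|\tilde x|^2\le c_j$ for rare outcomes.

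The hidden variable space has four parts $\Omega_0,\dots,\Omega_3$. Each carries a unit vector $\vec m$, and $\Omega_1$ and $\Omega_2$ also carry a unit vector $\vec m'$. For non-polar measurements, Alice always applies the hemisphere rule to $\vec m$. For polar measurements she responds as follows.

- On $\Omega_0$, she never gives the rare outcome.
- On $\Omega_j$ with $j=1,2$, she gives it with probability $(\vec m'\cdot\vec s(\tilde x))_+/c_j$.
- On $\Omega_3$, she applies the hemisphere rule to $\vec m$.

**The measures $\nu$.** For $\varphi\ne0$ let $\zeta=|\varphi_1/\varphi_0|$. We place $\varphi$ in class 1 if $\zeta\le q/2$, in class 2 if $q^2/4<\zeta^2\le0.9$, and in class 3 otherwise.

In class 3 we take $\nu=K_\varphi$ on $\Omega_3$. In class $j=1,2$, with $\hat\varphi=\varphi/|\varphi|$, we take

$$
\nu=K_{\hat\varphi}(d\vec m)\otimes c_j|\tilde\varphi|^2\,\mathbf 1\big[\vec m'\cdot\vec s(\tilde\varphi)>0\big]\frac{d\vec m'}\pi\quad\text{on }\Omega_j,
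$$

$$
\nu=\big(|\varphi|^2-2c_j|\tilde\varphi|^2\big)\,K_{\hat\varphi}\quad\text{on }\Omega_0 .
$$

The coefficient on $\Omega_0$ is nonnegative if $2c_j(t_j^2+\zeta^2)\le1+\zeta^2$. In class 1, the left-hand side is at most $2(q^2+\frac13)(3q^4+\frac14)<1$. In class 2, the condition follows from $c_2=1+q<1.022$ and $\zeta^2\le0.9$.

The total distribution of $\vec m$ under $\nu$ is $K_\varphi$, so non-polar measurements are reproduced. A rare outcome has weight

$$
|\tilde\varphi|^2\int\mathbf 1\big[\vec m'\cdot\vec s(\tilde\varphi)>0\big]\,K_{\tilde x}(d\vec m')=|\langle\tilde\varphi|\tilde x\rangle|^2=|\langle x|\varphi\rangle|^2 .
$$

As $\nu$ has total weight $|\varphi|^2$, polar measurements are reproduced as well.

**The measure $\mu$.** We choose $\mu$ on each part so that it dominates all these $\nu$.

*On $\Omega_0$.* Eq. (A1) gives $\frac43|\varphi_0|^2+|\varphi_1|^2/(5g^2)\le1$, that is, $|\varphi\rangle\langle\varphi|\le G_0:=\mathrm{diag}(3/4,\,5g^2)$. We take for $\mu$ the measure (9) built from $G_0$ with $\eta=1$. It dominates $K_\varphi$ by (7). By (8), its cost under the hemisphere rule is

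$$
\langle x|G_0|x\rangle+\frac{5g^2}{1-20g^2/3}\,\ln\frac3{20g^2}\ \le\ \frac34|x_0|^2+11g^2\ln\frac1g .
$$

*On $\Omega_1$.* The vector $\vec s(\hat\varphi)$ is within $2\zeta\le q$ of the north pole, and (A1) gives $|\tilde\varphi|^2\le2.4g^2$. We take

$$
\mu=\big((m_z)_++q\big)\frac{d\vec m}\pi\otimes2.4\,g^2c_1\frac{d\vec m'}\pi .
$$

The two factors have weights $1+4q$ and at most $3.21q^4$. A rare outcome costs $(1+4q)\,2.4g^2|\tilde x|^2$. A non-polar outcome costs at most $3.21q^4(|x_0|^2+2q)$, and it has $|x_0|^2>q^4$.

*On $\Omega_2$.* Here $|\tilde\varphi|^2\le(1+4q)g^2\le1.09g^2$. We take

$$
\mu=\frac{d\vec m}\pi\otimes1.09\,g^2c_2\frac{d\vec m'}\pi .
$$

A rare outcome costs $4\times1.09\,g^2|\tilde x|^2$. A non-polar outcome costs half of the total weight.

*On $\Omega_3$.* Here $|\varphi|^2\le2.12g^2$, and we take $\mu=2.12\,g^2\,d\vec m/\pi$.

The resulting costs are bounded as follows.

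| Part | Rare outcome | Outcome of a non-polar measurement |
|---|---|---|
| $\Omega_0$ | $0$ | $0.75\,\lvert x_0\rvert^2+11g^2\ln(1/g)$ |
| $\Omega_1$ | $0.88\,\lvert x_0\rvert^2+2.7g^2$ | $0.15\,\lvert x_0\rvert^2$ |
| $\Omega_2$ | $4.5g^2$ | $9g^2$ |
| $\Omega_3$ | $4.3g^2$ | $4.3g^2$ |

We compare the totals with (A2).

- A rare outcome costs at most $0.88|x_0|^2+11.5g^2$, and it has $|x_1|^2\ge1-q^4$.
- A non-polar outcome costs at most $0.9|x_0|^2+q^6\big(33\ln\frac1q+14\big)$. This is below $|x_0|^2$, because $|x_0|^2>q^4$ and $q^2\big(33\ln\frac1q+14\big)<0.07$ for $q<0.022$.
- The other outcome of a polar measurement costs at most the total weight of the four parts. This is below $0.76$, whereas $|x_0|^2\ge1-q^4$.

All costs are thus within (A2), which completes the proof of the criterion.

## References

[1] N. Brunner, D. Cavalcanti, S. Pironio, V. Scarani and S. Wehner, Rev. Mod. Phys. **86**, 419 (2014).

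[2] R. Schmied *et al.*, Science **352**, 441 (2016).

[3] N. J. Engelsen, R. Krishnakumar, O. Hosten and M. A. Kasevich, Phys. Rev. Lett. **118**, 140401 (2017).

[4] E. Oudot, J.-D. Bancal, P. Sekatski and N. Sangouard, *Bipartite nonlocality with a many-body system*, arXiv:1810.05636.

[5] B. M. Terhal, A. C. Doherty and D. Schwab, Phys. Rev. Lett. **90**, 157903 (2003).

[6] R. Ramanathan, T. Paterek, A. Kay, P. Kurzyński and D. Kaszlikowski, Phys. Rev. Lett. **107**, 060405 (2011).

[7] D. Collins and N. Gisin, J. Phys. A **37**, 1775 (2004).

[8] M. Navascués, M. Owari and M. B. Plenio, Phys. Rev. A **80**, 052306 (2009).

[9] S. Kochen and E. P. Specker, J. Math. Mech. **17**, 59 (1967).

[10] N. Gisin and B. Gisin, Phys. Lett. A **260**, 323 (1999).

[11] M. J. Renner and M. T. Quintino, *The minimal communication cost for simulating entangled qubits*, arXiv:2207.12457.

[12] F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **353**, 469 (2017).

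[13] Y. Li, S. Huang, D. Ruan and B. Zeng, *Symmetric vs. bosonic extension for bipartite states*, arXiv:1809.05641.

[14] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).
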